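\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Inf}{\mathrm{Inf}}

\begin{document}

\title{Eigenvalues and a single invariant measure.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cortez, Durand and Petite proved that if the dimension group of a minimal Cantor system $(X,T)$ has no nonzero infinitesimal, then the quotient of its image subgroup $I(X,T)$ by its group $E(X,T)$ of additive continuous eigenvalues is torsion free. We give a short and self-contained proof. A geometric series of invariant measures provides one measure that detects all the coboundaries, and one integration against this measure gives the result. The proof uses neither towers, nor the order of the dimension group, nor Baire's theorem.
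\end{abstract}

\maketitle

\section{Introduction}

Orbit equivalence compares dynamical systems through their partitions into orbits, forgetting how each orbit is run through. In the measurable setting it retains no spectral information, since by Dye's theorem \cite{Dye} all the ergodic automorphisms of a non-atomic Lebesgue probability space are orbit equivalent. The topological setting is more rigid. Giordano, Putnam and Skau \cite{GPS} classified the minimal Cantor systems $(X,T)$ up to strong orbit equivalence by their dimension groups $K^0(X,T)$, and this group determines the rational continuous eigenvalues \cite{GPS,Ormes97}.

It does not determine the irrational ones, but it does constrain them. The group $E(X,T)$ of additive continuous eigenvalues is contained in the image subgroup
$$
I(X,T)=\bigcap_{\mu\in\M(X,T)}\Big\{\int f\,d\mu;\ f\in C(X,\ZZ)\Big\},
$$
where $\M(X,T)$ is the set of invariant probability measures \cite{Itza}. Cortez, Durand and Petite found a second constraint, and the purpose of this note is to give a simpler proof of it.

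\begin{theorem}[{\cite[Theorem 1]{CDP}}]\label{theo:main}
Let $(X,T)$ be a minimal Cantor system with $\Inf(K^0(X,T))=\{0\}$. Then $I(X,T)/E(X,T)$ is torsion free.
\end{theorem}

For instance, such a system cannot have $2\alpha$ as an additive eigenvalue without having $\alpha$, as soon as $\alpha$ lies in $I(X,T)$.

The original proof estimates entrance times along nested Kakutani-Rohlin partitions, and relies on the eigenvalue conditions of \cite{BDM05,BDM10}. The simplest earlier proof that we know, and the closest to ours, is due to Giordano, Handelman and Hosseini \cite{GHH}. It has four steps.
\begin{enumerate}
\item[(a)] Baire's theorem provides a trace whose kernel is the infinitesimal subgroup.
\item[(b)] An argument with a countable subfield of $\RR$ then shows that each element of $I(X,T)$ is the value of all the traces at one and the same element of $K^0(X,T)$. This fact is also a step in \cite{CDP}.
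\item[(c)] By means of real coboundaries, clopen sets are attached to the eigenvalues, and are shown to define an embedding $\Theta\colon E(X,T)\to K^0(X,T)$.
\item[(d)] The cokernel of $\Theta$ is shown to be torsion free. Rational and irrational eigenvalues are treated separately, and the argument uses unperforation and a lemma of Glasner and Weiss \cite{GW} representing classes by clopen sets.
\end{enumerate}

Our observation is that one measure as in (a) can do all the work. An eigenvalue $k\alpha$ comes with an integer valued function $f$ of integral $k\alpha$. To compare $f$ with $kg$, it is enough that $g$ have integral $\alpha$ for this one measure, and such a $g$ is given by the very definition of $I(X,T)$. Step (b) disappears, as do the map $\Theta$, the clopen representatives, the order and the case distinctions. We also replace the category argument in (a) by a one-parameter formula for the measure.

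What is new is this shortcut and not the statements of our two lemmas, both of which we prove in full. Lemma \ref{lemma:log} is a known description of eigenvalues by real coboundaries; see \cite{Ormes00,GHH}. Lemma \ref{lemma:measure} is the statement (a) of \cite{GHH}, obtained here by the standard device of moving along the curve $t\mapsto(1,t,t^2,\dots)$ to avoid countably many hyperplanes. The division of a real coboundary by an integer, which ends our proof, also occurs in \cite{GHH}, inside step (d).

Section \ref{sec:def} fixes the notation. Section \ref{sec:main} contains the whole proof of Theorem \ref{theo:main}. Section \ref{sec:ex}, which the proof does not need, shows on an example that the measure has to be selected.

\section{Definitions and background}\label{sec:def}

\subsection{Dynamical systems}
A \emph{minimal Cantor system} $(X,T)$ is a homeomorphism $T$ of a Cantor space $X$ all of whose orbits are dense. The set $\M(X,T)$ of its invariant Borel probability measures is non empty. A real number $\alpha$ is an \emph{additive continuous eigenvalue} if $\varphi\circ T=e^{2i\pi\alpha}\varphi$ for some nonzero continuous $\varphi\colon X\to\CC$. The modulus of $\varphi$ is then invariant, hence constant, so one may take $|\varphi|=1$. These numbers form a subgroup $E(X,T)$ of $\RR$ containing $\ZZ$.

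For $F\in C(X,\RR)$ we write $\partial F=F\circ T-F$. This function has integral zero for every invariant measure.

\subsection{Dimension groups, traces and infinitesimals}
The group $C(X,\ZZ)$ of continuous integer valued functions is countable, because $X$ has countably many clopen subsets. The \emph{dimension group} of $(X,T)$ is
$$
K^0(X,T)=C(X,\ZZ)/\partial C(X,\ZZ),
$$
ordered by the classes of the non-negative functions. Its \emph{traces}, that is, its positive homomorphisms to $\RR$ sending $[1]$ to $1$, are the maps $\tau_\mu\colon[f]\mapsto\int f\,d\mu$ with $\mu\in\M(X,T)$ \cite{HPS}. A class is \emph{infinitesimal} if all the traces vanish on it, and $\Inf(K^0(X,T))$ is the group of such classes. The hypothesis of Theorem \ref{theo:main} therefore reads: \emph{if $f\in C(X,\ZZ)$ has integral zero for every $\mu\in\M(X,T)$, then $f=\partial h$ for some $h\in C(X,\ZZ)$.}

\section{Eigenvalues and the image of one trace}\label{sec:main}

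Throughout this section $(X,T)$ is a minimal Cantor system.

\subsection{A condition to be an eigenvalue}

\begin{lemma}\label{lemma:log}
A real number $\alpha$ belongs to $E(X,T)$ if and only if
$$
\alpha=f+\partial F\quad\text{for some } f\in C(X,\ZZ)\text{ and }F\in C(X,\RR).
$$
In this case $\int f\,d\mu=\alpha$ for every $\mu\in\M(X,T)$. In particular $E(X,T)\subseteq I(X,T)$.
\end{lemma}

\begin{proof}
Every continuous $\varphi$ of modulus one can be written $e^{2i\pi F}$ with $F\in C(X,\RR)$. Indeed, take a clopen set $U$ containing the compact set $\varphi^{-1}(1)$ and disjoint from the compact set $\varphi^{-1}(-1)$, and let $2\pi F$ be the argument of $\varphi$, taken in $(-\pi,\pi)$ on $U$ and in $(0,2\pi)$ off $U$. Now $\varphi\circ T=e^{2i\pi\alpha}\varphi$ says exactly that $f=\alpha-\partial F$ is integer valued. Integrating gives the last assertions.
\end{proof}

\subsection{One measure versus all measures}

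\begin{lemma}\label{lemma:measure}
There is a measure $\mu\in\M(X,T)$ such that $[f]$ is infinitesimal whenever $f\in C(X,\ZZ)$ and $\int f\,d\mu=0$.
\end{lemma}

\begin{proof}
List as $f_0,f_1,\dots$ the functions of $C(X,\ZZ)$ whose class is not infinitesimal, and choose $\mu_n\in\M(X,T)$ with $\int f_n\,d\mu_n\neq0$. For $0<t<1$, the measure $\nu_t=(1-t)\sum_{j\geq0}t^j\mu_j$ belongs to $\M(X,T)$, and
$$
\int f_n\,d\nu_t=(1-t)\sum_{j\geq0}\Big(\int f_n\,d\mu_j\Big)t^j .
$$
This power series has bounded coefficients, and the one of index $n$ is not zero. So its zeros in $(0,1)$ are isolated, hence at most countable. Take $\mu=\nu_t$, where $t\in(0,1)$ is a zero of none of these countably many series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\alpha\in I(X,T)$ and let $k\geq1$ be an integer with $k\alpha\in E(X,T)$. Write $k\alpha=f+\partial F$ as in Lemma \ref{lemma:log}, and let $\mu$ be the measure of Lemma \ref{lemma:measure}. By the definition of $I(X,T)$, there is $g\in C(X,\ZZ)$ with $\int g\,d\mu=\alpha$. Then $\int(f-kg)\,d\mu=0$, so $[f-kg]$ is infinitesimal, and the hypothesis gives $f-kg=\partial h$ with $h\in C(X,\ZZ)$. Therefore
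$$
\alpha=g+\partial\Big(\frac{F+h}{k}\Big),
$$
and $\alpha\in E(X,T)$ by Lemma \ref{lemma:log}.
\end{proof}

\begin{remark}\label{rem:more}
We only used that $\alpha$ lies in $\tau_\mu(K^0(X,T))$. So, for the measure $\mu$ of Lemma \ref{lemma:measure}, the larger quotient $\tau_\mu(K^0(X,T))/E(X,T)$ is also torsion free.

Moreover, it is enough to assume that $\Inf(K^0(X,T))$ is divisible. In that case $f-kg=kg'+\partial h$ with $g',h\in C(X,\ZZ)$, and the last display holds with $g+g'$ in place of $g$. Some assumption on the infinitesimals is necessary, as the examples in \cite[Section 4]{CDP} show.
\end{remark}

\section{Example}\label{sec:ex}

The first statement of Remark \ref{rem:more} can fail for other invariant measures. Consider $G=\ZZ[1/2]^2$, with positive cone $\{(a,b);\ a>0,\ b>0\}\cup\{0\}$ and order unit $(1,1)$. This is a simple dimension group whose traces are
$$
\sigma_s(a,b)=sa+(1-s)b,\qquad 0\leq s\leq1 .
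$$
It has no nonzero infinitesimal, and $\bigcap_s\sigma_s(G)=\ZZ[1/2]$. Every non-cyclic simple dimension group with order unit is isomorphic to $K^0(X,T)$ for some minimal Cantor system \cite{HPS}; let $(X,T)$ realize $G$. Since $E(X,T)$ contains $\ZZ$ and $\ZZ[1/2]/\ZZ$ is a torsion group, Theorem \ref{theo:main} gives $E(X,T)=\ZZ[1/2]$.

The measures satisfying Lemma \ref{lemma:measure} correspond to the irrational values of $s$. For $s=1/3$, on the other hand, $\sigma_s(G)=\frac13\ZZ[1/2]$, and $\sigma_s(G)/E(X,T)$ is cyclic of order $3$.

\end{document}
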